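\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\hb}{\hbar}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CS}{\mathcal S}
\newcommand{\q}{\mathcal Q_{\hbar}}
\newcommand{\enp}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Normal groupoids and the sharp Hausdorff--Young inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a second countable locally compact group with a compact subgroup $K$, and let $1<p<2$ and $1/p+1/q=1$. The Hausdorff--Young constant $H_p(G,K)$ is the norm of the Fourier transform from the bi-$K$-invariant functions in $L^p(G)$ to the noncommutative $L^q$-space of $G$. For $G=\R^n$ it equals $B_p^n$, where $B_p$ is the Babenko--Beckner constant.

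Let $d(G)$ be the codimension of a maximal compact subgroup in the identity component of $G$. We prove that $H_p(G,K)=B_p^{d(G)}$ for every Gelfand pair $(G,K)$, which answers a question of Cowling, Martini, M\"uller and Parcet. The same formula holds for every compact $K$, the trivial one included, when $G$ is an arbitrary amenable group or an arbitrary linear Lie group. The lower bound holds for all groups. Both bounds are obtained from a classical limit $\hb\to0$.

The known constants of Heisenberg groups, of completely solvable groups, and of semisimple groups with finite centre are special cases. One now also obtains those of all solvable Lie groups (of type I or not) and their compact extensions, of the Poincar\'e and general affine groups, and of adelic groups. The constant of the universal cover of $SL(2,\R)$ is not determined here.
\end{abstract}

\section{Introduction}
This paper applies the classical limit of Weyl quantization to a problem on best constants in harmonic analysis. Throughout, groups are locally compact and second countable, and
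\[
1<p<2,\qquad \frac1p+\frac1q=1,\qquad \theta=\frac2q,\qquad B_p=\frac{p^{1/2p}}{q^{1/2q}}.
\]
By the theorem of Babenko and Beckner \cite{Bab,Bec}, the Fourier transform $L^p(\R^n)\to L^q(\R^n)$ has norm $B_p^n$. Kunze \cite{Kun} and Terp \cite{Ter} defined the corresponding transform on any group $G$, and the study of its norm $H_p(G)\le1$ goes back to Russo \cite{Rus}.

For even $q$ this is a problem about Young's convolution inequality; see \cite{KR,Sat,WY2}. For other exponents mostly estimates were available until recently, for instance on nilpotent groups \cite{BSL}, exponential groups \cite{BLSS}, and compact extensions \cite{BI}. Cowling, Martini, M\"uller and Parcet \cite{CMMP} proved that $H_p(G)\ge B_p^{\dim G}$ for Lie groups, and in their introduction they asked for the best constants of Gelfand pairs. Qiu and Xiong \cite{QX} then found the constants of the Weyl transform, the Heisenberg groups and the affine group. The best result we know is due to Wu and Yang \cite{WY}. They show that $H_p(G)=B_p^{\dim G}$ when $G$ is simply connected and completely solvable, and that $H_p(G)=B_p^{\dim G/M}$ when $G$ is connected semisimple with finite centre and $M$ is a maximal compact subgroup.

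We prove a lower bound for all groups (Theorem \ref{T1}) and an upper bound in terms of solvable subgroups (Theorem \ref{T2}). The two bounds agree for all Gelfand pairs, all amenable groups, and all linear Lie groups. This is our main result, stated as Corollary \ref{main} in section \ref{upper}. It falls short of a formula for every group; Example \ref{SL2} describes the case we cannot settle.

The idea we take from Landsman \cite{Lan} is to rescale an exponential chart by $\hb$, and the Haar measure by the matching power of $\hb$. This glues a groupoid to its linearization, giving the normal groupoid of \cite{HS}, and quantized functions then tend to a commutative limit at $\hb=0$. We use the idea twice. In section \ref{lower} a group is linearized along a maximal compact subgroup, and Euclidean Gaussians are quantized to almost extremal functions. In section \ref{kernels} the groupoid is $\R\times\R$. There the norm of an arbitrary kernel is bounded in terms of kernels concentrated within distance $\hb$ of translates of the diagonal, and their classical limit produces $B_p$.

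Several ingredients come from earlier work. The Hessian inequality and the Gaussian flow in section \ref{kernels} are the method of \cite{QX}. The scheme of combining this flow with freezing of coefficients, passage to a closed subgroup, and contraction to a motion group is that of \cite{WY}; contraction to the Lie algebra occurs in \cite{CMMP}. What we add is a sharp inequality for operator-valued kernels, which yields the inductive step for every amenable group, and a lower bound that needs no structure theory beyond a compact subgroup. Gelfand pairs are reached through a theorem of Monod \cite{Mon}. We prove everything we need from \cite{QX,WY}, so that no theorem of these preprints is assumed.

To define the constants, fix a left Haar measure on $G$. The modular function is given by $\int\phi(xg^{-1})\,dx=\Delta(g)\int\phi(x)\,dx$. Let $\lambda$ be the left regular representation, and let $\VN(G)$ be the von Neumann algebra it generates. Its predual is the Fourier algebra $A(G)$ \cite{Eym}, which consists of the functions $u(g)=\langle\lambda(g)\xi,\eta\rangle$ with norm $\|u\|_A=\inf\|\xi\|_2\|\eta\|_2$. The pairing satisfies $\langle\lambda(f),u\rangle=\int fu$.

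The space $A_c(G)$ of compactly supported elements of $A(G)$ is dense in both $A(G)$ and $L^2(G)$. Hence $\VN(G)$ and $L^2(G)$ are spaces of linear functionals on $A_c(G)$, and as such they form a compatible couple for complex interpolation \cite{BL}.

\begin{Definition}\label{defH}
Put $\CF^q(G)=[\VN(G),L^2(G)]_\theta$, and write $\|\hat f\|_q$ for the norm of $f$ in this space. For a compact subgroup $K\subseteq G$, the Hausdorff--Young constant is
\[
H_p(G,K)=\sup\ \|\hat f\|_q/\|f\|_p,
\]
where $f$ runs over the nonzero bi-$K$-invariant functions in $C_c(G)$. We put $H_p(G)=H_p(G,\{e\})$.
\end{Definition}

This is the norm of Kunze and Terp; see \cite[section 2]{CMMP}. The constants do not depend on the normalization of the Haar measure. Interpolation gives $\|\hat f\|_q\le\|f\|_p$, so by density $\|\hat f\|_q\le H_p(G)\|f\|_p$ for all $f\in L^p(G)$. When $G$ is unimodular, $\|\hat f\|_q^q$ is the Plancherel trace of $|\lambda(f)|^q$.

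One calls $(G,K)$ a Gelfand pair when the bi-$K$-invariant functions commute under convolution. For such functions $\|\hat f\|_q$ is the ordinary $L^q$-norm of the spherical transform with respect to the Plancherel measure.

\begin{Definition}\label{defd}
For a connected Lie group $L$, let $d(L)$ be the codimension of a maximal compact subgroup. For an arbitrary group $G$, let $L_G$ be the quotient of the identity component $G_0$ by its largest compact normal subgroup. This is a connected Lie group, and we put $d(G)=d(L_G)$.

We say that $G$ is of Iwasawa type if $L_G$ has a closed connected solvable subgroup $S$ such that $L_G/S$ is compact.
\end{Definition}

The number $d(G)$ is the noncompact dimension which appears in the Brunn--Minkowski inequality of \cite{JTZ}.

\section{Closed subgroups and noncompact dimension}\label{groups}
We refer to \cite{MZ,Hoc} for the following facts. If $G/G_0$ is compact, then $G$ has a compact normal subgroup whose quotient $L$ is a Lie group with finitely many components. In such a group every compact subgroup lies in a maximal one, and the maximal ones are conjugate. If $M$ is maximal compact, then $M\cap L_0$ is maximal compact in $L_0$, and $L$ is diffeomorphic to $M\times\R^d$. It follows that the largest compact normal subgroup in Definition \ref{defd} exists, and that $d$ is unchanged on dividing by a compact normal subgroup.

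For amenability see \cite{Gre}. In particular, a connected Lie group is amenable if and only if its quotient by the radical is compact.

\begin{Lemma}\label{dim}
Let $S$ be a closed connected subgroup of a connected Lie group $L$. If $L/S$ is compact, then $d(L)=d(S)$. If $L/S\simeq\R$, then $d(L)=d(S)+1$.
\end{Lemma}

Write $h(Y)$ for the top degree in which a manifold $Y$ has nonzero homology modulo 2. Then $d(L)=\dim L-h(L)$, and likewise for $S$. The bundle $L\to L/S$ has a connected structure group, so the second page of its Serre spectral sequence is $H_*(L/S)\otimes H_*(S)$. The top corner survives, whence $h(L)=h(S)+h(L/S)$. Finally, $h(L/S)$ is $\dim L/S$ in the first case and $0$ in the second.\enp

\begin{Proposition}\label{iwasawa}
The group $G$ is of Iwasawa type in each of the following cases:
\begin{enumerate}
\item $G_0$ is amenable;
\item $G_0$ is a Lie group with a faithful finite-dimensional representation, or, more generally, the quotient of $L_G$ by its radical has finite centre;
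\item $(G,K)$ is a Gelfand pair for some compact subgroup $K$.
\end{enumerate}
\end{Proposition}

In the first case take $S$ to be the radical of $L_G$.

In the second case take $S$ to be the preimage of the solvable factor in an Iwasawa decomposition of the semisimple quotient. It is cocompact because the centre is finite. If $G_0$ is linear, its Levi subgroups have finite centre. The semisimple quotient of $L_G$ is a homomorphic image of one of them, so it has finite centre too.

In the third case, Monod's theorem \cite{Mon} states that $G=KP$ for a closed amenable subgroup $P$. Thus $G/P=K/(K\cap P)$. The space of $K_0$-orbits in $G/P$ is a coset space of the profinite group $K/K_0$, and is therefore totally disconnected. The connected set $G_0P/P$ maps to one point of it, so $G_0=K_0(P\cap G_0)$.

Passing to $L_G$, we find $L_G=K'P'$ with $K'$ compact and $P'$ closed and amenable. Since $K'$ acts transitively on $L_G/P'$, the Lie algebras of $K'$ and $P'$ span that of $L_G$. Hence $K'P'_0$ is open. It is also closed, so it equals $L_G$. Now take $S$ to be the radical of $P'_0$.\enp

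The next statement is the comparison principle used in \cite{WY}.

\begin{Proposition}\label{sub}
If $P$ is a closed subgroup of $G$, then $H_p(G)\le H_p(P)$.
\end{Proposition}

Choose a Borel section $s$ of $G\to Y=P\backslash G$. By left invariance there is a $\sigma$-finite measure $\nu$ on $Y$ such that
\[
\int_G\phi=\int_Y\int_P\phi_y(h)\,dh\,d\nu(y),\qquad \phi_y(h):=\phi(hs(y)).
\]
Let $u\in A_c(G)$. Translation is isometric on $A(G)$, and restriction to $P$ is contractive \cite{Eym}. Hence $u_y\in A_c(P)$ and $\|u_y\|_A\le\|u\|_A$. Moreover, $u_y$ is a Borel function of $y$ for both norms, and $\int\|u_y\|_2^2\,d\nu=\|u\|_2^2$. The single formula
\[
\langle J\Phi,u\rangle=\int_Y\langle\Phi(y),u_y\rangle\,d\nu(y)
\]
therefore defines contractions $L^1(Y;\VN(P))\to\VN(G)$ and $L^2(Y;L^2(P))\to L^2(G)$. By \cite[Thm.\ 5.1.2]{BL}, $J$ is a contraction from $L^p(Y;\CF^q(P))$ to $\CF^q(G)$. For $f\in C_c(G)$ and $\Phi(y)=f_y$ one has $J\Phi=f$, so that
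\[
\|\hat f\|_q^p\le\int_Y\|\widehat{f_y}\|_q^p\,d\nu(y)\le H_p(P)^p\|f\|_p^p.
\]
\enp

\section{A sharp inequality for operator-valued kernels}\label{kernels}
In this section $\|X\|_q$ is the norm in the Schatten class $\CS_q$, and $\gamma(v)=e^{-\pi v^2}$. The Euclidean Fourier transform is normalized so that $\hat\gamma=\gamma$. The two lemmas below give the method of \cite{QX} in the form we need.

\begin{Lemma}\label{hess}
The function $\CN(X)=\|X\|_q^p$ is of class $C^2$ on the nonzero complex $n\times n$ matrices. Its real Hessian satisfies
\begin{equation}\label{hesseq}
\CN''_X(Y,Y)\ge(p-1)\,\CN''_X(iY,iY).
\end{equation}
\end{Lemma}

For $\phi\in C^2(\R)$ the function $\tr\,\phi(Z)$ of a Hermitian matrix $Z$ is $C^2$. In an eigenbasis of $Z$, with eigenvalues $\mu_j$, its second derivative in the direction $E$ is
\[
\sum_{j,l}\frac{\phi'(\mu_j)-\phi'(\mu_l)}{\mu_j-\mu_l}\,|E_{jl}|^2,
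\]
where the quotient is extended by continuity; see \cite[section V.3]{Bha}. We apply this with $\phi(t)=|t|^q$ to $\tilde X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$, for which $\tr\,\phi(\tilde X)=2\|X\|_q^q$.

By unitary invariance and homogeneity we may assume that $X$ is diagonal, with entries $\sigma_j\ge0$ and $\sum\sigma_j^q=1$. Write $Y=h+ik$ with $h$ and $k$ Hermitian. The eigenvectors of $\tilde X$ are $(e_j,\pm e_j)/\sqrt2$, with eigenvalues $\pm\sigma_j$. In this basis the entries of $\tilde Y$ have modulus $|h_{jl}|$ when the two signs agree, and $|k_{jl}|$ when they differ. The chain rule gives $\CN''_X(Y,Y)=p\,(a(h)+b(k))$, where
\[
a(h)=\sum_{j,l}a_{jl}|h_{jl}|^2-(q-p)\Bigl(\sum_j\sigma_j^{q-1}h_{jj}\Bigr)^2,
\qquad b(h)=\sum_{j,l}b_{jl}|h_{jl}|^2,
\]
\[
a_{jl}=\frac{\sigma_j^{q-1}-\sigma_l^{q-1}}{\sigma_j-\sigma_l},\qquad
b_{jl}=\frac{\sigma_j^{q-1}+\sigma_l^{q-1}}{\sigma_j+\sigma_l}.
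\]
If $\sigma_j/\sigma_l=e^{2v}$ with $v\ne0$, then $a_{jl}/b_{jl}=\tanh((q-1)v)/\tanh v$. By continuity it follows that $b_{jl}\le a_{jl}\le(q-1)b_{jl}$ in all cases. On the diagonal one has $b_{jj}=\sigma_j^{q-2}$ and $a_{jj}=(q-1)b_{jj}$, while the Cauchy--Schwarz inequality gives $(\sum\sigma_j^{q-1}h_{jj})^2\le\sum b_{jj}h_{jj}^2$. Since $p-1<1$, we conclude that
\[
(p-1)\,b\le a\le(q-1)\,b.
\]
Now $\CN''_X(iY,iY)=p\,(a(k)+b(h))$ and $(p-1)(q-1)=1$, which proves (\ref{hesseq}).\enp

\begin{Lemma}\label{loc}
Let $D$ be a bounded self-adjoint operator on a separable Hilbert space, and let $\delta$ be the bounded operator $X\mapsto DX-XD$ on $\CS_q$. For all $X\in\CS_q$ and $\hb>0$,
\begin{equation}\label{loceq}
\|X\|_q^p\le\frac{\sqrt p}{\hb}\int_\R\Bigl\|\gamma\Bigl(\frac{\delta-c}{\hb}\Bigr)X\Bigr\|_q^p\,dc.
\end{equation}
\end{Lemma}

First let the dimension be finite, and let $X\neq0$. For $t\ge0$ and $v\in\R$ put
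\[
Z=Z(t,v)=\exp\Bigl(\frac vp\,\delta-\frac t{2p}\,\delta^2\Bigr)X\ne0,\qquad w(t,v)=\CN(Z).
\]
For real $s$ the operator $e^{is\delta}$ is conjugation by a unitary, so $\CN(e^{is\delta}Z)$ is constant. Differentiating twice gives $\CN''_Z(i\delta Z,i\delta Z)=\CN'_Z(\delta^2Z)$. By Lemma \ref{hess},
\[
\partial_v^2w=\frac1{p^2}\bigl(\CN''_Z(\delta Z,\delta Z)+\CN'_Z(\delta^2Z)\bigr)
\ge\frac1p\,\CN'_Z(\delta^2Z)=-2\,\partial_tw.
\]
By homogeneity, $w$, $\partial_tw$, $\partial_vw$ and $\partial_v^2w$ are $O(\|Z\|_q^p)$, and hence $O(e^{C|v|})$ for bounded $t$. We may therefore differentiate under the integral and integrate by parts, to find that
\[
(2\pi t)^{-1/2}\int_\R w(t,v)\,e^{-v^2/2t}\,dv
\]
is nondecreasing in $t$. Its limit at $t=0$ is $\|X\|_q^p$. With $t=2\pi p/\hb^2$ and $v=tc$ it is the right-hand side of (\ref{loceq}).

In general, choose finite-rank projections $E_n$ increasing to $1$, and apply the result to $E_nDE_n$ and $E_nXE_n$. The corresponding operators $\delta_n$ tend to $\delta$ strongly on $\CS_q$, and have norm at most $R=2\|D\|$. Hence the integrands converge pointwise. They are dominated because
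\[
\|\gamma((\delta_n-c)/\hb)\|\le\exp\bigl(-\pi(c^2-2R|c|-R^2)/\hb^2\bigr).
\]
\enp

Let $\CH$ be a separable Hilbert space. We describe a kernel on the pair groupoid $\R\times\R$ by its value $W(r,t)\in\CS_q(\CH)$ at the arrow $(t+r,t)$, and put
\[
\|W\|_{p,q}=\Bigl(\int_\R\Bigl(\int_\R\|W(r,t)\|_q^q\,dt\Bigr)^{p/q}dr\Bigr)^{1/p}.
\]
The associated operator on $L^2(\R;\CH)$ is defined, for bounded compactly supported $\xi$ and $\eta$, by
\begin{equation}\label{op}
\langle\Op(W)\xi,\eta\rangle=\iint\langle W(r,t)\xi(t),\eta(t+r)\rangle\,dt\,dr.
\end{equation}
Inequalities for such kernels with constant 1 go back to Fournier and Russo \cite{FR}.

\begin{Proposition}\label{kernel}
If $W$ is measurable and $\|W\|_{p,q}<\infty$, then $\Op(W)\in\CS_q$ and
\[
\|\Op(W)\|_q\le B_p\,\|W\|_{p,q}.
\]
\end{Proposition}

The right-hand side of (\ref{op}) is continuous in $W$ for the norm $\|\cdot\|_{p,q}$. By density we may assume that $\CH$ is finite-dimensional and that $W$ is continuous with compact support.

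We need two standard estimates, for a matrix-valued kernel $U$, a Schwartz function $\phi$, and a matrix-valued function $\psi$:
\begin{equation}\label{rough}
\|\Op(U)\|_q\le\|U\|_{p,q},\qquad
\|\Op(\phi\otimes\psi)\|_q\le\|\hat\phi\|_{L^q(\R)}\|\psi\|_{L^q(\R;\CS_q)}.
\end{equation}
The operator $\Op(U)$ is an integral over $r$ of multiplication operators followed by translations, and $\Op(\phi\otimes\psi)$ is multiplication by $\psi$ followed by convolution with $\phi$. So both estimates hold at $(p,q)=(1,\infty)$. At $(2,2)$ they are equalities, and (\ref{rough}) follows by linear and bilinear interpolation, respectively. The second estimate is the Kato--Seiler--Simon inequality \cite[Thm.\ 4.1]{Sim}.

The operator $\Op(W)$ lives on $L^2(I;\CH)$ for some bounded interval $I$. Let $D$ be multiplication by the coordinate on this space. Then $\delta$ multiplies $W(r,t)$ by $r$. With $\gamma_c(r)=\gamma((r-c)/\hb)$, the operator $\gamma((\delta-c)/\hb)\Op(W)$ thus has the kernel
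\[
\gamma_c(r)W(c,t)+\gamma_c(r)\bigl(W(r,t)-W(c,t)\bigr).
\]
Apply the second estimate in (\ref{rough}) to the first term, using $\|\hat\gamma_c\|_q=\hb^{1/p}q^{-1/2q}$, and the first estimate to the second term. Lemma \ref{loc} and Minkowski's inequality in $c$ give
\[
\|\Op(W)\|_q\le B_p\|W\|_{p,q}
+\Bigl(\sqrt p\int_\R\gamma(v)^p\,\|W(\cdot+\hb v,\cdot)-W\|_{p,q}^p\,dv\Bigr)^{1/p}.
\]
The last term tends to zero as $\hb\to0$, by dominated convergence.\enp

\section{The normal groupoid and the lower bound}\label{lower}
The first half of the main result needs no hypothesis on the group.

\begin{Theorem}\label{T1}
For every group $G$ and every compact subgroup $K$ one has $H_p(G,K)\ge B_p^{d(G)}$.
\end{Theorem}

We begin by locating a Lie group in which to work. The totally disconnected group $G/G_0$ has a compact open subgroup. Intersecting its conjugates under $K$, we obtain one that is normalized by $K$. Hence the image of $K$ lies in a compact open subgroup. The preimage $G_1$ of the latter is open in $G$ and contains $K$, and $G_1/G_0$ is compact.

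Choose a compact normal subgroup $C$ of $G_1$ such that $L=G_1/C$ is a Lie group. Let $M\subseteq L$ be a maximal compact subgroup containing the image of $K$. Since $L_0=G_0/(G_0\cap C)$, the number $d=\dim L/M$ equals $d(G)$. Functions on $L$ will be pulled back to $G_1$ and extended by zero to $G$. With matching Haar measures this preserves integrals and convolutions, and bi-$M$-invariant functions become bi-$K$-invariant.

Let $V$ be an $\mathrm{Ad}(M)$-invariant complement to the Lie algebra of $M$ in that of $L$, with an invariant inner product. The map $(X,m)\mapsto\exp(X)m$ is a diffeomorphism near $\{0\}\times M$. In this chart we write the Haar measure as $j(X)\,dX\,dm$, normalized by $\int_Mdm=1$ and $j(0)=1$.

\begin{Definition}\label{defQ}
For a radial function $\phi\in C_c(V)$ and small $\hb>0$, the function $\q\phi\in C_c(L)$ is defined by
\[
\q\phi(\exp(\hb X)m)=\phi(X)
\]
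in the above chart, and is zero outside the chart.
\end{Definition}

The function $\q\phi$ is bi-$M$-invariant because $\phi$ is radial. The family $(\q\phi)_\hb$ is a continuous function on the normal groupoid of $M\subseteq L$, whose fibre is $L$ for $\hb>0$ and $V\rtimes M$ for $\hb=0$. Apart from a factor $\hb^{-d}$, it is the analogue of the Weyl quantization of $\hat\phi$ in \cite{Lan}. For $1\le r<\infty$ we have
\begin{equation}\label{haar}
\hb^{-d}\|\q\phi\|_r^r=\int_V|\phi(X)|^r\,j(\hb X)\,dX\longrightarrow\|\phi\|_r^r\qquad(\hb\to0).
\end{equation}
The next lemma expresses the continuity of convolution at $\hb=0$.

\begin{Lemma}\label{conv}
Let $\Xi$ be a uniformly bounded and equicontinuous set of radial functions on $V$, all supported in one ball. For $\xi\in\Xi$ put
\[
u_{\hb,\xi}(g)=\hb^{-d}\int\q\xi(g^{-1}x)\,\q\xi(x)\,dx.
\]
For small $\hb$ one has $u_{\hb,\xi}=\q v_{\hb,\xi}$, where the functions $v_{\hb,\xi}$ are supported in one ball. As $\hb\to0$, $v_{\hb,\xi}\to\xi*\xi$ uniformly on $V$ and uniformly in $\xi\in\Xi$.
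\end{Lemma}

For small $X,Y\in V$ define $Z(X,Y)\in V$ by $\exp(-X)\exp(Y)\in\exp(Z(X,Y))M$. This map is smooth, and $Z(X,Y)=Y-X+O(|X|^2+|Y|^2)$. Let $\Omega$ be a closed ball about $0$ containing the supports. The function $u_{\hb,\xi}$ is bi-$M$-invariant. Its support lies in $\exp(\hb\Omega)\exp(\hb\Omega)M$, which for small $\hb$ is contained in $\exp(3\hb\Omega)M$. For $X\in3\Omega$ we have
\[
v_{\hb,\xi}(X)=\int_V\xi\bigl(Z(\hb X,\hb Y)/\hb\bigr)\,\xi(Y)\,j(\hb Y)\,dY.
\]
By equicontinuity this tends uniformly to $\int\xi(Y-X)\xi(Y)\,dY$. Since $\xi$ is even, the limit is $\xi*\xi(X)$.\enp

We estimate $\|\hat f\|_q$ from below by duality. Suppose that $z\mapsto u_z\in A_c(G)$ is bounded and continuous on the strip $0\le\re z\le1$, and holomorphic inside, for the norms of both $A(G)$ and $L^2(G)$. Then
\begin{equation}\label{three}
\Bigl|\int fu_\theta\Bigr|\le\|\hat f\|_q\ \sup_t\|u_{it}\|_A^{1-\theta}\ \sup_t\|u_{1+it}\|_2^{\theta}.
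\end{equation}
To see this, apply the three lines theorem to $\langle\Phi(z),u_z\rangle$, where $\Phi$ is any of the functions with $\Phi(\theta)=f$ that define the interpolation norm.

Fix $\epsilon>0$, put $\alpha(z)=(2-z)/4$, and define Gaussians on $V$ by
\[
\hat\xi_z(\eta)=e^{\epsilon(z-\theta)^2}e^{-\pi\alpha(z)|\eta|^2},\qquad
\hat\phi(\eta)=e^{-\pi|\eta|^2/q}.
\]
On the two boundary lines $\re\alpha$ equals $1/2$ and $1/4$, and $2\alpha(\theta)=1/p$. Plancherel's theorem and the formula $\phi(X)=q^{d/2}e^{-\pi q|X|^2}$ give
\begin{equation}\label{gauss}
\begin{gathered}
\|\xi_{it}\|_2^2\le e^{2\epsilon},\qquad \|\xi_{1+it}*\xi_{1+it}\|_2\le e^{2\epsilon},\\
\int\phi\,(\xi_\theta*\xi_\theta)=1,\qquad \|\phi\|_p=B_p^{-d}.
\end{gathered}
\end{equation}
Explicitly, $\xi_z(X)=e^{\epsilon(z-\theta)^2}\alpha(z)^{-d/2}e^{-\pi|X|^2/\alpha(z)}$, and $\re(1/\alpha(z))\ge1/(4|\alpha(z)|^2)$. So $z\mapsto\xi_z$, as a map into $L^1(V)\cap C_0(V)$, is continuous on the strip, holomorphic inside, and tends to zero at infinity. In particular, its range is relatively compact.

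We may therefore multiply $\phi$ and all $\xi_z$ by one radial cutoff function, equal to 1 on a large ball, in such a way that each of the four quantities in (\ref{gauss}) changes by at most $\epsilon$, uniformly in $t$. We keep the same names for the truncated functions. Lemma \ref{conv} then applies to $\Xi=\{\xi_z\}$.

Take $f=\q\phi$ and $u_z=u_{\hb,\xi_z}$. The latter is a continuous quadratic expression in $\xi_z$, so (\ref{three}) applies. By the definition of the norm in $A(G)$, together with (\ref{haar}) and Lemma \ref{conv}, we have, uniformly in $z$ as $\hb\to0$,
\begin{align*}
\|u_z\|_A&\le\hb^{-d}\|\q\xi_z\|_2^2=\|\xi_z\|_2^2+o(1),\\
\|u_z\|_2&=\hb^{d/2}\bigl(\|\xi_z*\xi_z\|_2+o(1)\bigr),\\
\int fu_\theta&=\hb^{d}\Bigl(\int\phi\,(\xi_\theta*\xi_\theta)+o(1)\Bigr),\\
\|f\|_p&=\hb^{d/p}\bigl(\|\phi\|_p+o(1)\bigr).
\end{align*}
Since $1-\theta/2=1/p$, the powers of $\hb$ cancel, and (\ref{three}) yields
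\[
H_p(G,K)\ge\frac{1-\epsilon}{(e^{2\epsilon}+\epsilon)(B_p^{-d}+\epsilon)}.
\]
Letting $\epsilon\to0$ proves Theorem \ref{T1}.\enp

\section{Amenable groups and the upper bound}\label{upper}
To use Proposition \ref{kernel} we replace convolution operators by operators in a Schatten class. For $f\in C_c(G)$ and a compact set $F\subseteq G$, let $T^G_{f,F}$ be the operator on $L^2(G)$ with kernel
\begin{equation}\label{Tf}
T^G_{f,F}(x,y)=f(xy^{-1})\,\Delta(y)^{-1/p}\,1_F(y).
\end{equation}
It is zero when the Haar measure $|F|$ vanishes. Otherwise put $m_F(g)=|F\cap g^{-1}F|/|F|$. The following lemma is a form of the transference between Fourier and Schur multipliers in \cite{NR,CS}.

\begin{Lemma}\label{trans}
For any group $G$, and $|F|>0$, one has
\[
|F|^{1/q}\,\|\widehat{m_Ff}\|_q\le\|T^G_{f,F}\|_q\le|F|^{1/q}\,\|\hat f\|_q.
\]
\end{Lemma}

Let $E_z$ be multiplication by $\Delta^{z/2}1_F$. Both $E_z$ and $E_{-z}$ are entire operator-valued functions, bounded on the strip $0\le\re z\le1$. The two families of maps below are obtained by composing a fixed map of couples with right multiplication by these operators, so they may be interpolated.

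For $T\in\VN(G)$ put $\Psi_z(T)=TE_z$. For $\phi\in L^2(G)$ let $\Psi_z(\phi)$ have the kernel $\phi(xy^{-1})\Delta(y)^{z/2-1}1_F(y)$. These definitions are compatible: in either case, for compactly supported $\eta$, the number $\langle\Psi_z(\cdot)\xi,\eta\rangle$ is the pairing with the element $g\mapsto\langle\lambda(g)E_z\xi,\eta\rangle$ of $A_c(G)$. One has $\|\Psi_{it}(T)\|\le\|T\|$ and
\[
\|\Psi_{1+it}(\phi)\|_2^2=\int_F\Delta(y)^{-1}\int_G|\phi(xy^{-1})|^2\,dx\,dy=|F|\,\|\phi\|_2^2.
\]
As $\Psi_\theta(f)=T^G_{f,F}$, the second inequality follows.

For $u\in A_c(G)$ let $R_u$ have the kernel $R_u(y,x)=1_F(y)u(xy^{-1})1_F(x)$. If $u=\langle\lambda(\cdot)\xi,\eta\rangle$, then $u(xy^{-1})=\langle\lambda(y^{-1})\xi,\lambda(x^{-1})\eta\rangle$. This writes $R_u$ as a product of two Hilbert--Schmidt operators, and shows that $\|R_u\|_1\le|F|\,\|u\|_A$. As above, $\|E_{-1-it}R_u\|_2\le|F|^{1/2}\|u\|_2$. For a bounded operator $X$ define
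\[
\langle\Phi_z(X),u\rangle=\tr(XE_{-z}R_u).
\]
Then $\Phi_{it}$ maps the bounded operators to $\VN(G)$ with norm at most $|F|$, and $\Phi_{1+it}$ maps $\CS_2$ to $L^2(G)$ with norm at most $|F|^{1/2}$. Hence $\Phi_\theta:\CS_q\to\CF^q(G)$ has norm at most $|F|^{1/p}$. Substituting $x=gy$ gives
\[
\langle\Phi_\theta(T^G_{f,F}),u\rangle=\int_F\int_F(fu)(xy^{-1})\,\Delta(y)^{-1}\,dx\,dy=|F|\int_Gm_Ffu,
\]
which proves the first inequality.\enp

For $N$ simply connected, unimodular and completely solvable, and $G$ completely solvable, the next estimate is due to Wu and Yang \cite{WY}.

\begin{Proposition}\label{ext}
Let $G$ be amenable, and let $N$ be a closed normal subgroup with $G/N\simeq\R$. Then $H_p(G)\le B_p\,H_p(N)$.
\end{Proposition}

Choose a Borel section $s:\R\to G$. By Weil's formula the map $(t,n)\mapsto s(t)n$ carries $dt\,dn$ to a left Haar measure on $G$, so that $L^2(G)=L^2(\R;L^2(N))$. Conjugation acts trivially on $G/N$, so the same formula shows that
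\begin{equation}\label{mod}
\int_N\phi(gng^{-1})\,dn=\Delta(g)\int_N\phi(n)\,dn\qquad(g\in G).
\end{equation}
In particular, $\Delta$ restricts to the modular function of $N$.

Let $f\in C_c(G)$, and let $F$ be compact with $|F|>0$. Putting $x=s(t+r)n$ and $y=s(t)n'$ in (\ref{Tf}), we find that $T^G_{f,F}=\Op(W)$ with $W(r,t)=T^N_{f_{r,t},F_t}$, where
\[
f_{r,t}(n)=\Delta(s(t))^{-1/p}f\bigl(s(t+r)\,n\,s(t)^{-1}\bigr),\qquad F_t=N\cap s(t)^{-1}F.
\]
The function $W$ is weakly measurable, and hence measurable, since $\CS_q$ is separable.

Because $s(t+r)s(t)^{-1}\in s(r)N$, equation (\ref{mod}) gives
\[
\|f_{r,t}\|_p^p=\int_N|f(s(r)n)|^p\,dn=:\rho(r),
\]
independently of $t$. The second inequality of Lemma \ref{trans}, applied to $N$, yields
\[
\|W(r,t)\|_q\le H_p(N)\,\rho(r)^{1/p}\,|F_t|^{1/q}.
\]
Now $\int|F_t|\,dt=|F|$ and $\int\rho(r)\,dr=\|f\|_p^p$, so $\|W\|_{p,q}\le H_p(N)|F|^{1/q}\|f\|_p$. Proposition \ref{kernel} and the first inequality of Lemma \ref{trans} then give
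\[
\|\widehat{m_Ff}\|_q\le B_p\,H_p(N)\,\|f\|_p.
\]
By F{\o}lner's condition \cite{Gre} there are compact sets $F$ for which $m_F\to1$ uniformly on the support of $f$. Then $m_Ff\to f$ in $L^p(G)$, and therefore in $\CF^q(G)$.\enp

\begin{Theorem}\label{T2}
Let $G$ be any group, and let $S$ be a closed connected solvable subgroup of $L_G$. Then $H_p(G)\le B_p^{d(S)}$.
\end{Theorem}

Let $\tilde S$ be the preimage of $S$ in $G_0$. It is closed in $G$, and it is amenable because it has a compact normal subgroup with solvable quotient. By Proposition \ref{sub} it suffices to prove that $H_p(\tilde S)\le B_p^{d(S)}$. We use induction on $\dim S$. For trivial $S$ the claim is $H_p(\tilde S)\le1$, which holds for every group.

If $S$ is nontrivial, then so is the connected abelian Lie group $S/\overline{[S,S]}\simeq\R^a\times\T^b$. Projecting onto one factor, we obtain a closed connected normal subgroup $S_1$ of codimension one. If $S/S_1\simeq\T$, then $d(S)=d(S_1)$ by Lemma \ref{dim}, and $H_p(\tilde S)\le H_p(\tilde S_1)$ by Proposition \ref{sub}. If $S/S_1\simeq\R$, then $d(S)=d(S_1)+1$, and $H_p(\tilde S)\le B_pH_p(\tilde S_1)$ by Proposition \ref{ext}. In both cases the induction hypothesis finishes the proof.\enp

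When $S$ is cocompact, Lemma \ref{dim} gives $d(S)=d(G)$. Since $H_p(G,K)\le H_p(G)$, Theorems \ref{T1} and \ref{T2} and Proposition \ref{iwasawa} combine as follows.

\begin{Corollary}\label{main}
Let $G$ be a second countable locally compact group of Iwasawa type. For every compact subgroup $K$ and every $1<p<2$,
\[
H_p(G,K)=H_p(G)=B_p^{d(G)}.
\]
In particular, this formula holds in each of the following cases:
\begin{enumerate}
\item $(G,K)$ is a Gelfand pair;
\item $G$, or merely $G_0$, is amenable;
\item $G_0$ is a Lie group with a faithful finite-dimensional representation.
\end{enumerate}
\end{Corollary}

\section{Examples}\label{examples}
We now evaluate the formula for some familiar groups, and indicate where the earlier results fit in.

\begin{Example}
Spherical transforms.
\end{Example}

Let $(G,K)$ be a Gelfand pair, with Plancherel measure $\nu$ on its positive definite spherical functions $\omega$. For bi-$K$-invariant $f\in C_c(G)$, Corollary \ref{main} reads
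\[
\Bigl(\int\Bigl|\int_Gf(g)\,\omega(g^{-1})\,dg\Bigr|^q\,d\nu(\omega)\Bigr)^{1/q}\le B_p^{d(G)}\|f\|_p,
\]
and the constant cannot be lowered. No classification of Gelfand pairs and no formula for $\nu$ is needed.

For a symmetric space of noncompact type the exponent is $\dim G/K$, in agreement with \cite{WY}. In general it may be smaller. For instance, for $G=SL(2,\R)\times SO(2)$ and $K$ the diagonal circle, the space $G/K$ has dimension three but the constant is $B_p^2$.

\begin{Example}
Solvable groups and their compact extensions.
\end{Example}

A simply connected solvable Lie group $S$ has no nontrivial compact subgroup, so $H_p(S)=B_p^{\dim S}$. This contains the result of \cite{QX} for Heisenberg groups and that of \cite{WY} for completely solvable groups. It also covers all exponential groups, the universal cover of the motion group of the plane, and the Mautner group, which is not of type I.

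A connected solvable Lie group of dimension $n$ whose maximal torus has dimension $k$ has constant $B_p^{n-k}$. If a compact group $K$ acts by automorphisms on a simply connected solvable Lie group $S$, then $H_p(S\rtimes K)=B_p^{\dim S}$.

\begin{Example}
Linear and adelic groups.
\end{Example}

For a connected semisimple group with finite centre, case 2 of Proposition \ref{iwasawa} applies and we recover the second theorem of \cite{WY}. Groups that are neither solvable nor semisimple are covered in the same way. The Poincar\'e group $\R^4\rtimes SO_0(3,1)$ has constant $B_p^7$, and the affine group $\R^n\rtimes GL(n,\R)$ has constant $B_p^{n(n+3)/2}$.

The group need not be a Lie group. Over the adeles of $\mathbb Q$, the identity component of $GL(n)$ is $GL(n,\R)_0$, so the constant is $B_p^{n(n+1)/2}$.

\begin{Example}\label{SL2}
The universal cover of $SL(2,\R)$.
\end{Example}

This group $G$ is diffeomorphic to $\R^3$, and its connected solvable subgroups have dimension at most two. By Lemma \ref{dim} it is not of Iwasawa type. Let $AN$ be the solvable factor in its Iwasawa decomposition. Theorem \ref{T1}, and Theorem \ref{T2} with $S=AN$, give only
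\[
B_p^3\le H_p(G)\le B_p^2.
\]
We expect the lower bound to be the true value, but we have not proved this.

The lower bound is the true value under one symmetry assumption. Let $R\simeq\R$ be the preimage of $SO(2)$, and let $\T$ be the circle of inner automorphisms $c_k$, $k\in R$. In $G'=G\rtimes\T$ the elements $(k,c_k^{-1})$ are central. Together with $AN$ they form a closed cocompact subgroup isomorphic to $AN\times\R$. Hence $G'$ is of Iwasawa type, with $d(G')=3$.

Bi-$\T$-invariant functions on $G'$ are the same as functions on $G$ that are invariant under conjugation by $R$. This identification preserves $L^p$-norms, convolution, involution and the Plancherel trace, and therefore also $\|\hat f\|_q$. By Corollary \ref{main}, the best constant for such functions on $G$ is $B_p^3$.

\end{document}
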